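\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Achievable Rate Region for Iterative Multi-User Detection: A Short Proof via Decoding Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang, Liang, Ping and ten Brink that interleave-division multiple access (IDMA) with matched codes achieves, under the Gaussian approximation (GA), the whole capacity region of the Gaussian multiple access channel (MAC). The task is to find a path of mean-square errors (MSEs) that yields a prescribed rate tuple. We let the MSE of every user fall along the same ramp, each with its own delay. The user rates are then the partial derivatives of a single function of the delays, and one minimization over a cube produces the required path. The proof uses no induction, no corner points, and no separation or fixed-point theorem. It covers the boundary of the region and applies unchanged to multiple antennas.
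\end{abstract}

\section{Introduction}\label{sec:intro}

The capacity region of a $K$-user Gaussian multiple access channel (MAC) is a polytope with one sum-rate constraint for each nonempty set of users \cite{CT}. Successive interference cancellation (SIC) reaches the corners of its dominant face. To reach the other points of that face, SIC has to be combined with time-sharing or rate-splitting.

Interleave-division multiple access (IDMA) \cite{IDMA} instead uses one code per user and cancels interference softly and iteratively. Wang, Liang, Ping and ten Brink \cite{WLPB} analyzed this receiver under the Gaussian approximation (GA). They wrote each user rate as a line integral along the path traced by the $K$ mean-square errors (MSEs), and showed that every path gives the sum capacity. Their main theorem \cite[Theorem 2]{WLPB} states that every tuple in the capacity region is achieved by some path. The argument in \cite[Appendix B]{WLPB} derives the capacity constraints as necessary conditions on the rates of a path. It does not carry out the converse step, from a tuple that obeys the constraints to a path.

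How can such a path be found? Two classical tools apply to the single-antenna channel. The first is the rate-splitting theorem of Rimoldi and Urbanke \cite{RU}, since successive decoding of virtual users traces a staircase path. Its proof is an induction that finds two overlapping users, merges them, and separates them again through a case analysis; see also \cite{Mao}. The second is the polymatroid theorem that the dominant face is the convex hull of the SIC corners \cite{Edmonds,TH}. To use it one must also show that the rate tuples of single paths form a convex set, which can be done by averaging paths parametrized by their residual power. That step relies on the residual power being a scalar. For multiple antennas, Liu et al.\ \cite{Liu} obtain the sum capacity and the corners for all $K$, and treat the whole region for two and three users. The recent work of Yan et al.\ \cite{Yan} fills in the dominant face by time-sharing.

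This paper needs neither tool. We let each MSE fall from $1$ to $0$ in one unit of time and choose only the $K$ starting times. The key observation is that the rate tuple is a gradient with respect to these delays. Our contributions are the following.
\begin{itemize}
\item We prove the main theorem of \cite{WLPB} by minimizing one function over a cube. The only combinatorial fact used is that $K$ unit intervals cannot cover an interval of length $K+1$.
\item The same proof gives a single path for every rate tuple of the multiple-antenna MAC, for any $K$.
\item The minimization turns out to be convex, so it is also a method for designing paths. The proof does not use this fact.
\end{itemize}

Several ingredients have precedents. The line integral and the path independence of the sum-rate are from \cite{WLPB}, and we derive them again to be self-contained. Paths with one parameter per user appear in \cite{Liu}; after a change of the time variable, they are shifts of a logistic curve. A related covering theorem in game theory says that every point of the core is a weighted Shapley value \cite{MSS}. Prescribing a gradient by solving an extremal problem is a classical device for Minkowski-type problems, see, e.g., \cite{AHA}. To our knowledge, the gradient identity for decoding delays and the proof built on it are new.

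Sec.~\ref{sec:IDMA} fixes the receiver model. Sec.~\ref{sec:rate} introduces the delayed paths and states the theorems, and Sec.~\ref{sec:MIMO} treats multiple antennas. Sec.~\ref{sec:results} discusses path design, and Sec.~\ref{sec:concl} closes the paper. The two proofs are in the appendices.

\section{Iterative IDMA Receiver}\label{sec:IDMA}

We use the model of \cite{WLPB}. The received signal is
\begin{equation}
y=\sum_{k=1}^{K}\sqrt{P_k}\,h_kx_k+n,\qquad n\sim\mathcal{CN}(0,\sigma^2),
\end{equation}
with independent unit-power Gaussian symbols $x_k$ and $\sigma^2>0$. Put $g_k=P_k|h_k|^2$. The receiver alternates between an elementary signal estimator (ESE) and $K$ single-user decoders (DECs). Rates are in nats unless stated otherwise.

\subsection{ESE functions}

Let $v_k\in[0,1]$ be the MSE of the estimate of $x_k$ fed back by DEC $k$. After subtracting the estimates of the other users, the ESE offers user $k$ the signal-to-noise ratio (SNR)
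\begin{equation}\label{eq:ese}
\rho_k=\phi_k(\bm v)=\frac{g_k}{\sigma^2+\sum_{j\ne k}g_jv_j}.
\end{equation}

\subsection{DEC functions}

DEC $k$ is described by a nonincreasing function $\psi_k:[0,\infty)\to[0,1]$, which maps its input SNR to the MSE of its extrinsic output.

The progress of decoding is described by a \emph{path}: a Lipschitz map $\bm v:[0,T]\to[0,1]^K$ with nonincreasing coordinates, $\bm v(0)=\bm 1$ and $\bm v(T)=\bm 0$. The Lipschitz condition loses nothing, because any continuous monotone curve can be parametrized by $K-\sum_kv_k$. A dot denotes the derivative in $t$, which exists almost everywhere.

\subsection{Matching condition}

Along a path, $\rho_k(t)=\phi_k(\bm v(t))$ is Lipschitz and nondecreasing. DEC $k$ is \emph{matched} to the path if its transfer curve follows $(\rho_k(t),v_k(t))$, that is,
\begin{equation}\label{eq:match}
\psi_k(\rho)=
\begin{cases}
1, & \rho<\rho_k(0),\\
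\min\{v_k(t):\rho_k(t)\le\rho\}, & \rho\ge\rho_k(0).
\end{cases}
\end{equation}
Thus $\psi_k(\rho_k(t))=v_k(t)$ whenever $\dot\rho_k(t)>0$, and $\psi_k(\rho)=0$ for $\rho\ge\rho_k(T)$. If $v_k$ falls while $\rho_k$ stays constant, then $\psi_k$ has a jump, as it does for the SIC paths in \cite{WLPB}. The value taken at a jump has no effect on the rates.

\section{Achievable Rates}\label{sec:rate}

We work under the three assumptions of \cite[Theorems 1 and 2]{WLPB}:
\begin{enumerate}
\item[A1)] The messages passed between the ESE and the DECs are outputs of additive white Gaussian noise (AWGN) channels.
\item[A2)] Each DEC computes a posteriori probabilities.
\item[A3)] The codes are matched to the chosen path.
\end{enumerate}

The starting point, as in \cite{WLPB}, is the single-user area property \cite{GSV,BN}. The rate of a code equals $\int_0^\infty\mathrm{mmse}(\rho)\,d\rho$, where $\mathrm{mmse}(\rho)$ is its minimum MSE per symbol on a complex AWGN channel of SNR $\rho$.

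\subsection{Gaussian alphabets}

Under A1 and A2, a Gaussian symbol observed at SNR $\rho$ with extrinsic MSE $v$ has minimum MSE $v/(1+\rho v)$. The rate of user $k$ is therefore \cite{BN,YPXK}
\begin{equation}\label{eq:area}
r_k=\int_0^\infty\frac{\psi_k(\rho)}{1+\rho\,\psi_k(\rho)}\,d\rho .
\end{equation}
Define
\begin{equation}\label{eq:F}
F(\bm v)=\log\Big(1+\frac{1}{\sigma^2}\sum_{k=1}^K g_kv_k\Big)
\end{equation}
and write $\partial_kF=\partial F/\partial v_k$. By \eqref{eq:ese},
\begin{equation}\label{eq:link}
\frac{\rho_k}{1+\rho_kv_k}=\frac{g_k}{\sigma^2+\sum_jg_jv_j}=\partial_kF(\bm v).
\end{equation}
For matched codes, an integration by parts (Appendix~\ref{app:A}) turns \eqref{eq:area} into
\begin{equation}\label{eq:line}
r_k=-\int_0^T\partial_kF(\bm v(t))\,\dot v_k(t)\,dt .
\end{equation}
Summing over $k$ and using the chain rule gives $\sum_kr_k=F(\bm 1)-F(\bm 0)=F(\bm 1)$. This proves the sum-rate theorem.

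\begin{thm}[{\cite[Theorem 1]{WLPB}}]\label{thm:sum}
Under A1--A3, every path has sum-rate
\[
\sum_{k=1}^Kr_k=\log\Big(1+\frac{1}{\sigma^2}\sum_{k=1}^KP_k|h_k|^2\Big).
\]
\end{thm}

\subsection{Delays vs rate tuples}

Give user $k$ a \emph{delay} $\tau_k\in[0,K]$ and the \emph{decoding interval} $I_k=[\tau_k,\tau_k+1]$. For $0\le t\le T=K+1$, set
\begin{equation}\label{eq:ramp}
v_k(t)=
\begin{cases}
1, & t<\tau_k,\\
1+\tau_k-t, & t\in I_k,\\
0, & t>\tau_k+1.
\end{cases}
\end{equation}
This is a path with at most $2K-1$ straight segments. By \eqref{eq:line}, its rates are
\begin{equation}\label{eq:ramprate}
r_k(\bm\tau)=\int_{I_k}\partial_kF(\bm v(t))\,dt .
\end{equation}
Equal delays give the straight line from $\bm 1$ to $\bm 0$. Non-overlapping intervals give the SIC paths.

\subsection{Achievable rate region}

Let $\bm 1_S$ be the indicator vector of a set $S$ of users. The capacity region is \cite{CT}
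\begin{equation}\label{eq:region}
\mathcal C=\Big\{\bm R\in[0,\infty)^K:\ \sum_{k\in S}R_k\le F(\bm 1_S)\ \text{ for all }S\subseteq\{1,\dots,K\}\Big\}.
\end{equation}
Its dominant face consists of the tuples in $\mathcal C$ with $\sum_kR_k=F(\bm 1)$. A path \emph{achieves} $\bm R$ if $r_k\ge R_k$ for all $k$. Below the dominant face, Theorem~\ref{thm:sum} makes some surplus unavoidable, and the users fill it with dummy bits.

\begin{thm}[{cf.\ \cite[Theorem 2]{WLPB}}]\label{thm:region}
Under A1--A3, every $\bm R\in\mathcal C$ is achieved by a path, which can be taken of the form \eqref{eq:ramp}. If $\bm R$ is on the dominant face, this path has $r_k=R_k$ for all $k$.
\end{thm}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:B}.
\end{IEEEproof}

\emph{Remark:} Given \eqref{eq:line} and \eqref{eq:region}, the proof uses only that $F$ is continuously differentiable on $[0,1]^K$ with $F(\bm 0)=0$. It needs neither concavity nor submodularity. As in \cite{WLPB}, the accuracy of the GA and the availability of matched codes are hypotheses of the theorem.

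\section{MU-MIMO Channel}\label{sec:MIMO}

In the multi-user multiple-input multiple-output (MU-MIMO) channel, user $k$ has $N_k$ antennas and
\[
\mathbf y=\sum_{k=1}^K\sqrt{P_k}\,\mathbf H_k\mathbf x_k+\mathbf n,\qquad
\mathbf x_k\sim\mathcal{CN}(\bm 0,\mathbf I),\quad \mathbf n\sim\mathcal{CN}(\bm 0,\sigma^2\mathbf I).
\]
Any other fixed input covariance can be absorbed into $\mathbf H_k$. Put $\mathbf G_k=P_k\mathbf H_k\mathbf H_k^H$ and $\bm\Sigma=\sigma^2\mathbf I+\sum_kv_k\mathbf G_k$, and replace \eqref{eq:F} by
\begin{equation}\label{eq:Fmimo}
F(\bm v)=\log\det(\bm\Sigma/\sigma^2),\qquad\text{so that}\qquad
\partial_kF=\operatorname{tr}(\bm\Sigma^{-1}\mathbf G_k).
\end{equation}
With this $F$, the capacity region for the given covariances is \eqref{eq:region}, and the rates of the iterative linear minimum-MSE (LMMSE) receiver are \eqref{eq:line}, as in \cite[Sec.~IV]{WLPB}. Hence every path has sum-rate $F(\bm 1)$, and Theorem~\ref{thm:region} holds with the same proof.

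For completeness, we check \eqref{eq:line} in this setting. Users with $\mathbf G_k=\bm 0$ have rate zero and are omitted. With the error averaged over the $N_k$ streams of user $k$, the extrinsic SNR of the LMMSE estimator is given by (see, e.g., \cite{Yan})
\[
\frac1{\phi_k(\bm v)}=\frac{N_k}{\partial_kF(\bm v)}-v_k .
\]
Let $\mathbf A=P_k\mathbf H_k^H\bm\Sigma^{-1}\mathbf H_k$, whose trace is $\partial_kF$. Since $v_k\mathbf G_k\prec\bm\Sigma$, we have $v_k\mathbf A\prec\mathbf I$, so $\phi_k$ is positive and smooth. It is nonincreasing in $v_j$ for $j\ne k$, because
\begin{equation}\label{eq:mixed}
\partial_j\partial_kF=-\operatorname{tr}(\bm\Sigma^{-1}\mathbf G_j\bm\Sigma^{-1}\mathbf G_k)\le0 .
\end{equation}
It is nonincreasing in $v_k$, because $\partial_k(1/\phi_k)=N_k\operatorname{tr}(\mathbf A^2)/(\operatorname{tr}\mathbf A)^2-1\ge0$ by the Cauchy--Schwarz inequality. So \eqref{eq:match} and Appendix~\ref{app:A} apply to each stream, with $\rho_k/(1+\rho_kv_k)=\partial_kF/N_k$ in place of \eqref{eq:link}. Adding the $N_k$ streams gives \eqref{eq:line}.

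\section{Results}\label{sec:results}

This section concerns the computation of paths. The proofs of the theorems do not depend on it.

\subsection{Path optimization}

Appendix~\ref{app:B} shows that any minimizer of a function $J(\bm\tau)$ with gradient $\bm r(\bm\tau)-\bm R$ is a valid choice of delays. This function is convex, for one or several antennas. Indeed, differentiating \eqref{eq:ramprate} and using \eqref{eq:mixed} gives, for $j\ne k$,
\[
w_{jk}:=-\frac{\partial r_k}{\partial\tau_j}=-\int_{I_j\cap I_k}\partial_j\partial_kF(\bm v(t))\,dt\ \ge0 .
\]
These weights are symmetric and continuous in $\bm\tau$. Since the sum-rate is constant, $\partial r_j/\partial\tau_j=\sum_{k\ne j}w_{jk}$. The Hessian of $J$ therefore has the quadratic form $\sum_{j<k}w_{jk}(z_j-z_k)^2\ge0$.

\subsection{A three-user example}

Take Case 2 of \cite[Sec.~V]{WLPB}, where $(g_1,g_2,g_3)=(\frac17,\frac27,\frac47)$, $\sigma^2=1$, and the target is $(0.15,0.30,0.55)$ bits. For $\bm\tau=(d,d,0)$ with $0\le d\le1$, the path is
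\[
(1,1,1)\to(1,1,1-d)\to(d,d,0)\to(0,0,0).
\]
In bits, \eqref{eq:ramprate} gives $r_2=2r_1$, $r_1+r_2+r_3=1$ and
\[
r_3=\frac47-\frac17\log_2\Big[\Big(1-\frac{2d}7\Big)^3\Big(1+\frac{3d}7\Big)^4\Big].
\]
All three targets are met when the bracket equals $2^{0.15}$, which happens at $d\approx0.131$.

\section{Conclusion}\label{sec:concl}

Under the GA and with matched codes, one decoding delay per user suffices to reach every point of the Gaussian MAC capacity region. The rates form a gradient in the delays, so the existence of a suitable path follows from the existence of a minimum on a cube. The argument is the same for any number of users and antennas.

\appendices

\section{Proof of \eqref{eq:line}}\label{app:A}

In \eqref{eq:area}, the range $\rho<\rho_k(0)$ contributes $\log(1+\rho_k(0))$, and the range $\rho>\rho_k(T)$ contributes nothing. In between, substitute $\rho=\rho_k(t)$ and use \eqref{eq:match}:
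\[
r_k=\log(1+\rho_k(0))+\int_0^T\frac{v_k\dot\rho_k}{1+\rho_kv_k}\,dt .
\]
Since $v_k(0)=1$ and $v_k(T)=0$, the first term equals
\[
-\int_0^T\frac{d}{dt}\log(1+\rho_kv_k)\,dt=-\int_0^T\frac{v_k\dot\rho_k+\rho_k\dot v_k}{1+\rho_kv_k}\,dt .
\]
The terms in $\dot\rho_k$ cancel, and \eqref{eq:link} turns what remains into \eqref{eq:line}. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:region}}\label{app:B}

Fix $\bm R\in\mathcal C$. For $\bm\tau\in[0,K]^K$ and the corresponding path \eqref{eq:ramp}, define the continuous function
\begin{equation}\label{eq:J}
J(\bm\tau)=\int_0^{K+1}F(\bm v(t))\,dt-\sum_{k=1}^KR_k\tau_k .
\end{equation}
The derivative of $v_k(t)$ in $\tau_k$ is $1$ for $t$ inside $I_k$ and $0$ for $t$ outside it. The integrand is uniformly Lipschitz in $\bm\tau$, so we may differentiate under the integral. By \eqref{eq:ramprate},
\[
\frac{\partial J}{\partial\tau_k}=\int_{I_k}\partial_kF(\bm v(t))\,dt-R_k=r_k-R_k .
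\]
Let $\bm\tau$ minimize $J$ on the cube $[0,K]^K$. Then
\begin{equation}\label{eq:opt}
r_k\ge R_k\ \text{ if }\tau_k<K,\qquad\quad r_k\le R_k\ \text{ if }\tau_k>0 .
\end{equation}

The $K$ unit intervals $I_k$ cannot cover $(0,K+1)$. Pick a time $s\in(0,K+1)$ that lies in none of them, and let $S=\{k:\tau_k>s\}$ be the set of users that have not yet started. All other users have finished, so $\bm v(s)=\bm 1_S$.

If $k\notin S$, then $\tau_k<s-1<K$, and \eqref{eq:opt} gives $r_k\ge R_k$.

If $k\in S$, then $\tau_k>0$, and \eqref{eq:opt} gives $r_k\le R_k$. But the users in $S$ move only after time $s$, and the others only before it. Hence \eqref{eq:line}, the chain rule and \eqref{eq:region} give
\[
\sum_{k\in S}r_k=-\int_s^{K+1}\frac{d}{dt}F(\bm v(t))\,dt=F(\bm 1_S)\ge\sum_{k\in S}R_k ,
\]
which forces $r_k=R_k$ for every $k\in S$.

Thus $r_k\ge R_k$ for all $k$. If $\bm R$ is on the dominant face, both tuples sum to $F(\bm 1)$, so they are equal. \hfill$\blacksquare$

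\end{document}
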